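\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\def\Sym{{\bf Sym}}
\def\FQSym{{\bf FQSym}}
\def\WQSym{{\bf WQSym}}
\def\PBT{{\bf PBT}}
\def\F{{\bf F}}
\def\P{{\bf P}}
\def\M{{\bf M}}
\def\MM{{\mathcal M}}
\def\TT{{\mathcal T}}
\def\X{{\mathbb X}}
\def\SG{{\mathfrak S}}
\def\maj{\operatorname{maj}}

\title[The $(q,t)$-hook-content formulas for trees]
{A direct proof of the\\ $(q,t)$-hook-content formulas for trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the $(q,t)$-hook-content formula of Novelli and
Thibon for binary trees. It consists in expanding the product which defines
the specialization, and summing one geometric series and one sign at each
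node. No dendriform operation or shuffle identity is needed. The same
computation applies to any labelled rooted tree and, with weights on the
nodes, yields the formula for plane trees.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Rooted trees, like Young diagrams, have a hook-length formula. It counts their
linear extensions \cite[5.1.4, Ex.~20]{Knuth}, and its refinement by the major
index is due to Stanley \cite{Stan} for natural labellings and to Bj\"orner
and Wachs \cite{BW} for arbitrary ones. For a binary tree $T$, this refinement
gives the value of the basis element $\P_T$ of the Loday-Ronco algebra $\PBT$
\cite{LR} on the alphabet $\frac1{1-q}$ (see \cite{HNT}).

Novelli and Thibon \cite{NT} discovered that $\P_T$ still factors on the
virtual alphabet $\X=\frac1{1-q}\,\hat\times\,(1-t)$ of \cite{NCSF2}, as a
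Schur function does. In their result, stated below, $P(\pi)$ is the shape of
the binary search tree of a permutation $\pi$, $m(\epsilon)$ is the number of
minus signs in $\epsilon$, and $(q)_n=(1-q)\cdots(1-q^n)$.

\begin{theorem}[\cite{NT}]\label{main}
Let $T$ be a binary tree with $n$ nodes. Denote by $h(v)$ the size of the
subtree rooted at $v$, and by $\ell(v)$ the size of the left subtree of $v$.
Then
\begin{equation}\label{eqmain}
\P_T(\X)=\prod_{v\in T}\frac1{1-q^{h(v)}}
\begin{cases}
q^{h(v)}-t\,q^{\ell(v)}&\text{if $v$ is a right son,}\\
1-t\,q^{\ell(v)}&\text{otherwise.}
\end{cases}
\end{equation}
Moreover, this product enumerates the signed permutations of shape $T$:
\begin{equation}\label{eqsigned}
(q)_n\,\P_T(\X)=\sum_{P(\pi)=T}\ \sum_{\epsilon\in\{\pm1\}^n}
(-t)^{m(\epsilon)}q^{\maj(\pi,\epsilon)}.
\end{equation}
\end{theorem}

The proof in \cite{NT} first obtains a formula for a single permutation, by
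superizing the algebra $\FQSym$ and dualizing. It then studies the descents of
half-shuffles, and combines the outcome with a $q$-enumeration from
\cite{HNT2} to specialize the two dendriform products. The formula for trees
follows from the dendriform recursion for $\P_T$. Plane trees require a second
development, in $\WQSym$. We are not aware of another proof in the literature.

In this article, we shall read \eqref{eqmain} directly from the definition of
$\X$. A term of $\P_T(\X)$ is a choice of an integer and a sign at each node,
subject to one inequality per edge. The differences of the integers along the
edges are independent, which gives the denominators. Each inequality depends
on the sign of only one of its two ends, which gives the numerators. This is
the whole argument (Theorem~\ref{labelled}), and it works for every labelled
rooted tree. The formulas of \cite{NT} for permutations and for half-products
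become special cases, and the one for plane trees is its weighted version.

The ingredients have well-known sources. Sorting by values and taking
differences is Stanley's method of $P$-partitions \cite{Stan}. For fixed
signs, our computation is the proof by this method of
\cite[Theorem~1.2]{BW}, as given by Chen, Gao and Guo \cite[Section~4]{CGG}.
Up to the order of the alphabet, our pairs of integers and signs are
Stembridge's enriched $P$-partitions \cite{Stem}. Grinberg and Vassilieva have
studied these with weights on the nodes \cite{GV1} and with a parameter for
the signs \cite{GV2}. The remark that only one of two signs matters in a
comparison is used in \cite{NT} for adjacent letters of a permutation. Our
contribution is to apply it to the edges of the tree instead, so that linear
extensions never have to be added up one by one. Only definitions are taken
from these works.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
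\section{Background}

\subsection{Noncommutative symmetric functions}

We follow the notation of \cite{NCSF1}. Let $a_1<a_2<\cdots$ be noncommuting
letters, and set
\begin{equation}
\begin{split}
\sigma_x&=\sum_{j\ge0}x^jS_j=(1-xa_1)^{-1}(1-xa_2)^{-1}\cdots,\\
\lambda_{-x}&=\sigma_x^{-1}=\cdots(1-xa_2)(1-xa_1).
\end{split}
\end{equation}
The algebra $\Sym$ is freely generated by $S_1,S_2,\ldots$ It has two bases
indexed by compositions $I=(i_1,\ldots,i_r)$: the products
$S^I=S_{i_1}\cdots S_{i_r}$, and the ribbons $R_I$, where $R_I$ is the sum of
all words with descent composition $I$. The dual bases are the quasi-symmetric
functions $M_I$ and $F_I$.

\subsection{The alphabet $\X$}

The transformation $1-t$ replaces $\sigma_x$ by $\lambda_{-tx}\sigma_x$, and
the alphabet $\frac1{1-q}$ corresponds to the product
$\cdots\sigma_{q^2}\sigma_q\sigma_1$. The values of quasi-symmetric functions
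on $\X$ are defined \cite{NCSF2,NT} by combining the two:
\begin{equation}\label{defX}
\cdots(\lambda_{-tq^2}\sigma_{q^2})(\lambda_{-tq}\sigma_q)
(\lambda_{-t}\sigma_1)
=\sum_I F_I(\X)\,R_I=\sum_I M_I(\X)\,S^I.
\end{equation}
All coefficients are taken in ${\mathbb Z}[t][[q]]$, where the product
converges.

We identify $\pi\in\SG_n$ with the word $a_{\pi_1}\cdots a_{\pi_n}$. The basis
element $\F_\pi$ of $\FQSym$ is specialized by $\F_\pi(\X)=F_I(\X)$, where $I$
is the descent composition of $\pi$. In other words, \emph{$\F_\pi(\X)$ is the
coefficient of the word $\pi$ in \eqref{defX}}.

\subsection{Labelled trees}

A \emph{labelled tree} is a rooted tree $T$ whose nodes are the integers
$1,\ldots,n$, placed in any way. We write $v'$ for the father of $v$, and
$h(v)$ for the size of the subtree rooted at $v$. The set $L(T)$ of
\emph{linear extensions} consists of the permutations in which each node other
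than the root stands to the left of its father.

For example, the \emph{chain} of $\pi\in\SG_n$ is the tree in which the father
of $\pi_i$ is $\pi_{i+1}$. Its only linear extension is $\pi$, and
$h(\pi_i)=i$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A hook-content formula for labelled trees}

\subsection{The product formula}

For a node $v$ of a labelled tree, let
\begin{equation}\label{ab}
\alpha(v)=\begin{cases}h(v)&\text{if $v$ has a father and $v>v'$,}\\
0&\text{otherwise,}\end{cases}
\qquad
\beta(v)=\sum_{u'=v,\ u<v}h(u).
\end{equation}

\begin{theorem}\label{labelled}
For every labelled tree $T$,
\begin{equation}
\sum_{\pi\in L(T)}\F_\pi(\X)
=\prod_{v\in T}\frac{q^{\alpha(v)}-t\,q^{\beta(v)}}{1-q^{h(v)}}.
\end{equation}
\end{theorem}

\begin{proof}
A permutation has no repeated letter, so it has the same coefficient in
\eqref{defX} as in
\begin{equation}\label{Z}
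Z=\prod_{k\ge0}^{\longleftarrow}
(1-tq^ka_n)\cdots(1-tq^ka_1)\,(1+q^ka_1)\cdots(1+q^ka_n),
\end{equation}
where $k$ decreases from left to right. To extract a permutation from $Z$ is
to choose, for each $v$, the factor which supplies $a_v$. This means choosing
a level $k=f(v)\ge0$ and a sign $\epsilon_v=\pm1$. The resulting coefficient
is $(-t)^{m(\epsilon)}q^{|f|}$, where $|f|=\sum_v f(v)$, and the letters come
out by decreasing $f(v)$, then by increasing $\epsilon_v v$.

Let $D_\epsilon$ be the set of non-root nodes $v$ such that
$\epsilon_v v>\epsilon_{v'}v'$. Put $d(v)=f(v)-f(v')$, with $d(v)=f(v)$ at the
root. The extracted permutation lies in $L(T)$ if and only if
\begin{equation}\label{ineq}
d(v)\ge1\ \text{ for $v\in D_\epsilon$},\qquad
d(v)\ge0\ \text{ for $v\notin D_\epsilon$}.
\end{equation}
Since $f(u)$ is the sum of $d$ along the path from $u$ to the root, each
integer vector $d$ satisfying \eqref{ineq} comes from exactly one $f\ge0$, and
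$|f|=\sum_v h(v)d(v)$. For fixed $\epsilon$, the sum over these $f$ is
therefore a product of geometric series:
\begin{equation}\label{geom}
\sum_f q^{|f|}
=\frac{\prod_{v\in D_\epsilon}q^{h(v)}}{\prod_{v\in T}(1-q^{h(v)})}.
\end{equation}

The order of two signed integers is decided by the sign of the one with the
larger absolute value. So a node $u>u'$ is in $D_\epsilon$ exactly when
$\epsilon_u=1$, and a node $u<u'$ is in $D_\epsilon$ exactly when
$\epsilon_{u'}=-1$. By \eqref{ab},
\begin{equation}\label{signs}
\prod_{v\in D_\epsilon}q^{h(v)}
=\prod_{\epsilon_v=1}q^{\alpha(v)}\prod_{\epsilon_v=-1}q^{\beta(v)}.
\end{equation}
Multiply by $(-t)^{m(\epsilon)}$ and sum over $\epsilon$. The right-hand side
becomes $\prod_v(q^{\alpha(v)}-t\,q^{\beta(v)})$.
\end{proof}

\subsection{Signed permutations}

Let $(\pi,\epsilon)$ be the word obtained from $\pi$ by replacing each letter
$v$ by $\epsilon_v v$. Its major index is the sum of the positions of its
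descents, for the usual order of the integers. In the following enumeration,
each node has its own variable $t_v$, so that its factor records the
contribution of its own sign.

\begin{corollary}\label{signed}
For every labelled tree $T$ with $n$ nodes,
\begin{equation}
\sum_{\pi\in L(T)}\ \sum_{\epsilon\in\{\pm1\}^n}
q^{\maj(\pi,\epsilon)}\prod_{\epsilon_v=-1}t_v
=(q)_n\prod_{v\in T}\frac{q^{\alpha(v)}+t_v\,q^{\beta(v)}}{1-q^{h(v)}}.
\end{equation}
\end{corollary}

\begin{proof}
Fix $\epsilon$. By \eqref{geom} for the chain of $\pi$, the sum of $q^{|f|}$
over those $f$ which extract $\pi$ is $q^{\maj(\pi,\epsilon)}/(q)_n$. Hence
$\sum_{\pi\in L(T)}q^{\maj(\pi,\epsilon)}$ is $(q)_n$ times the sum
\eqref{geom} for $T$. Substitute \eqref{signs}, multiply by
$\prod_{\epsilon_v=-1}t_v$, and sum over $\epsilon$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
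\section{Binary trees and half-products}

\subsection{The formula in $\PBT$}

The binary search tree of a word with distinct letters has the last letter at
its root. Its left and right subtrees are built in the same way from the
subwords of smaller and of larger letters. The basis of $\PBT$ is
$\P_T=\sum_{P(\pi)=T}\F_\pi$ \cite{HNT}.

\begin{proof}[Proof of Theorem~\ref{main}]
Label $T$ as a binary search tree, that is, from left to right. Then
$P(\pi)=T$ if and only if $\pi\in L(T)$, since each condition says that $\pi$
ends with the root and that the same condition holds for its subwords on the
two subtrees. A node is larger than its father exactly when it is a right son,
and $\beta(v)=\ell(v)$. Thus Theorem~\ref{labelled} is \eqref{eqmain}, and
Corollary~\ref{signed} with all $t_v=-t$ is \eqref{eqsigned}.
\end{proof}

\begin{example}{\rm
Let $T$ have root $2$ and sons $1$ and $3$. Then
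\begin{equation}
\P_T(\X)=\F_{132}(\X)+\F_{312}(\X)
=\frac{1-t}{1-q}\cdot\frac{1-qt}{1-q^3}\cdot\frac{q-t}{1-q},
\end{equation}
the three factors belonging to the nodes $1,2,3$ in this order.
}\end{example}

\subsection{Permutations and half-products}

The product formulas on which the proof in \cite{NT} rests are also instances
of Theorem~\ref{labelled}. For the chain of $\pi\in\SG_n$, it reads
\begin{equation}
\F_\pi(\X)=\prod_{i=1}^n\frac{q^{iy_i}-t\,q^{(i-1)x_i}}{1-q^i},
\end{equation}
where $x_i=1$ if $i>1$ and $\pi_{i-1}<\pi_i$, $y_i=1$ if $i<n$ and
$\pi_i>\pi_{i+1}$, and $x_i$, $y_i$ are zero in the other cases.

Now let $\tau\in\SG_m$, and let $\tau[n]$ be $\tau$ with $n$ added to each
letter. The half-products $\F_\pi\prec\F_\tau$ and $\F_\pi\succ\F_\tau$ are
the sums of the $\F_\mu$ over the shuffles $\mu$ of $\pi$ and $\tau[n]$ which
end with $\pi_n$ and with $\tau_m+n$, respectively.

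\begin{corollary}[\cite{NT}]
Let $b=m-1$ if $m>1$ and $\tau_{m-1}<\tau_m$, and $b=0$ otherwise. Then
\begin{align}
(\F_\pi\prec\F_\tau)(\X)&=\frac{1-q^n}{1-q^{n+m}}\,
\frac{q^m-tq^b}{1-tq^b}\,\F_\pi(\X)\F_\tau(\X),\\
(\F_\pi\succ\F_\tau)(\X)&=\frac{1-q^m}{1-q^{n+m}}\,
\frac{1-tq^{n+b}}{1-tq^b}\,\F_\pi(\X)\F_\tau(\X).
\end{align}
\end{corollary}

\begin{proof}
These shuffles are the linear extensions of the trees obtained from the chains
of $\pi$ and $\tau[n]$ by making one root a son of the other. In the first
case, the only changes are that $h(\pi_n)$ goes from $n$ to $n+m$ and
$\alpha(\tau_m+n)$ from $0$ to $m$. In the second, $h(\tau_m+n)$ goes from $m$
to $n+m$ and $\beta(\tau_m+n)$ from $b$ to $n+b$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A hook-content formula for plane trees}

\subsection{Weighted nodes}

Give each node $v$ of a labelled tree a positive integer weight $w(v)$. From
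now on, $h(v)$ is the total weight of the subtree rooted at $v$, and
$\alpha$, $\beta$ are defined from this $h$ by \eqref{ab}. Let $Z_w$ be the
product \eqref{Z} with $q$ and $t$ replaced by $q^{w(v)}$ and $t^{w(v)}$ in
the factors containing $a_v$.

\begin{lemma}\label{weighted}
The sum of the coefficients in $Z_w$ of the linear extensions of the tree is
\begin{equation}
\prod_v\frac{q^{\alpha(v)}-t^{w(v)}q^{\beta(v)}}{1-q^{h(v)}}.
\end{equation}
\end{lemma}

\begin{proof}
The order of the factors has not changed, so we sum over the same pairs
$(f,\epsilon)$ as in Theorem~\ref{labelled}. Such a pair now contributes
$q^{|f|}\prod_{\epsilon_v=-1}(-t^{w(v)})$, where
$|f|=\sum_v w(v)f(v)=\sum_v h(v)d(v)$. Equations \eqref{geom} and
\eqref{signs} hold as written, and summing over $\epsilon$ gives the result.
\end{proof}

\subsection{Packed words and plane trees}

A word $u$ is \emph{packed} if its set of letters is $\{1,\ldots,r\}$ for some
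$r$. Its \emph{evaluation} is $I=(i_1,\ldots,i_r)$, where $i_j$ counts the
letters $j$. The basis element $\M_u$ of $\WQSym$ is specialized by
$\M_u(\X)=M_I(\X)$.

The plane tree $\TT(u)$ of a word is a leaf if $u$ is empty. Otherwise, write
$u=u_0\,c\,u_1\,c\cdots c\,u_k$, displaying all occurrences of the greatest
letter $c$. Then $\TT(u)$ is a root carrying the subtrees
$\TT(u_0),\ldots,\TT(u_k)$. We set $\MM_T=\sum\M_u$, the sum being over the
packed words such that $\TT(u)=T$.

An internal node $v$ with $k+1$ sons has $k$ \emph{regions}, the gaps between
consecutive sons, and we give it the weight $w(v)=k$. Thus $h(v)$ is the
number of regions in the subtree rooted at $v$, one less than its number of
leaves.

\begin{theorem}[\cite{NT}]
Let $T$ be the plane tree of a nonempty word, and let $\rho$ be its root. Then
\begin{equation}
\MM_T(\X)=\frac{1-t^{w(\rho)}}{1-q^{h(\rho)}}
\prod_{v\ne\rho}\frac{q^{h(v)}-t^{w(v)}}{1-q^{h(v)}},
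\end{equation}
where $v$ runs over the other internal nodes.
\end{theorem}

\begin{proof}
Let $U$ be the tree of internal nodes of $T$, labelled by $1,\ldots,n$ so that
$v>v'$ for all $v\ne\rho$. By the definition of $\TT$, the words with tree $T$
are obtained, once each, by choosing positive integers $g(v)$, $v\in U$,
writing $g(v)$ in every region of $v$, and reading from left to right. The
only constraint is $g(v)<g(v')$. The word is packed with evaluation
$I=(i_1,\ldots,i_r)$ if and only if $g$ takes its values in $\{1,\ldots,r\}$
and each $g^{-1}(j)$ has weight $i_j$. Let $c_I$ be the number of such $g$, so
that $\MM_T(\X)=\sum_I c_IM_I(\X)$.

As $\Sym$ is free, there is an algebra morphism $\varphi$ sending $S_j$ to the
sum of all nondecreasing words of weight $j$ in $a_1,\ldots,a_n$. It satisfies
\begin{equation}
\varphi(\sigma_x)=(1-x^{w(1)}a_1)^{-1}\cdots(1-x^{w(n)}a_n)^{-1},
\qquad
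\varphi(\lambda_{-x})=\varphi(\sigma_x)^{-1}.
\end{equation}
Apply $\varphi$ to \eqref{defX} and add up the coefficients of the words of
$L(U)$.

The left-hand side agrees with $Z_w$ on words without repeated letters. Here
$\beta=0$, and $\alpha(v)=h(v)$ for $v\ne\rho$, so Lemma~\ref{weighted} gives
the stated product.

On the right-hand side, a permutation occurs in $\varphi(S^I)$ once for each
way of cutting it into increasing factors of weights $i_1,\ldots,i_r$. A
permutation so cut is determined by the map $g$ sending each letter to the
number of its factor. Since $v>v'$, the letter $v$ precedes $v'$ exactly when
$g(v)<g(v')$. Hence $\varphi(S^I)$ contributes $c_I$, and the total is
$\MM_T(\X)$.
\end{proof}

\begin{example}{\rm
The packed words with the same tree as $121$ are $121$, $132$ and $231$. This
tree has three internal nodes of weight $1$, and
\begin{equation}
\MM_T(\X)=M_{21}(\X)+2M_{111}(\X)
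=\frac{1-t}{1-q^3}\left(\frac{q-t}{1-q}\right)^2.
\end{equation}
}\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
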